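\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Spin-glass chain in a magnetic field: exact statistics \\
of the ground state and of the low-energy excitations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Ising spin-glass chain in a field $h$, the distributions of the ground state domains and of the low-energy excitations were studied numerically by Monthus and Garel. Here they are obtained exactly. For any symmetric coupling density $\rho(J)$ and any $h>0$, the frustrated bonds form a Markov renewal process, whose kernel is expressed through one continued fraction. For $\rho(J)\simeq A|J|^{\mu-1}$ and $h\to0$, the strengths of the frustrated bonds become independent, with a squared Bessel density. The magnetization of a domain is then the sum of its two end strengths and of an independent exponential variable. The domain length and magnetization laws have small-argument exponents $\mu$ and $2\mu$, which corrects the values $0.8$ and $1.5$ fitted for $\mu=1$. For square-integrable $\rho$, we also compute the densities of the three types of two-level excitations, and prove that they determine the specific heat, the Edwards-Anderson parameter and the susceptibility at low temperature. The weak-field amplitudes are found in closed form. For Gaussian couplings, an arbitrarily weak field divides the coefficient of the linear specific heat by two.
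\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the chain
\begin{equation}
H=-\sum_i J_i\sigma_i\sigma_{i+1}-h\sum_i\sigma_i ,\qquad h>0,
\end{equation}
whose couplings are independent and have a symmetric density $\rho(J)$. For the weak-field results we assume
\begin{equation}
\rho(J)\simeq A|J|^{\mu-1}\quad (J\to0),\qquad \mu>0 .
\label{rho}
\end{equation}
Setting $\sigma_i=x_iS_i$ with $x_{i+1}=x_i\,{\rm sgn}J_i$ gives a ferromagnet in independent random fields $hx_i=\pm h$,
\begin{equation}
H=-\sum_i|J_i|S_iS_{i+1}-h\sum_i x_iS_i .
\end{equation}
A frustrated bond is a wall of the configuration $S$. A \emph{domain} is the interval between two consecutive walls of the ground state. Its length is $l$ and its magnetization is $m=\sum\sigma_i$.

\subsection{Bimodal distribution: extrema of a random walk}

For $J_i=\pm J$ all walls have the same cost, and the domains have the Imry-Ma size \cite{imryma}. The walls sit at the alternating extrema of $\sum x_i$ that differ by more than $2J/h$. In a weak field the domains are independent, their length law is explicit, and their magnetization exceeds this threshold by an exponential variable. This was shown by Neveu and Pitman for Brownian motion \cite{np}, and by Fisher, Le Doussal and Monthus through real-space renormalization \cite{flm}. Recent work extends the picture to positive temperature \cite{cgh} and to other diffusions and walks \cite{m26}. In all these works the threshold is the same at every point.

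\subsection{Distributions with small couplings: Chen-Ma scaling}

Under (\ref{rho}) the walls select weak bonds, and there is no common threshold. Chen and Ma \cite{chenma} identified the scales of wall strength, domain magnetization and domain length. We normalize them as
\begin{equation}
J_{CM}=\Big(\frac{\mu h^2}{2A}\Big)^{\frac1{2+\mu}},\qquad
m_{CM}=\frac1\epsilon=\frac{J_{CM}}{h},\qquad l_{CM}=\frac1{\epsilon^{2}} .
\label{scales}
\end{equation}
Gardner and Derrida \cite{gd} computed the amplitude of the magnetization per spin. Monthus and Garel \cite{mg} measured the distributions of wall strengths, domain lengths and domain magnetizations for $2A/\mu=1$. By enumeration, they also found that the low-energy excitations displace one wall, annihilate two, or create two. To our knowledge, the domain and excitation distributions have not been computed analytically.

Our aim is to compute them. The main result is the joint law of all the domains at arbitrary $h$, Eqs.~(\ref{joint}) and (\ref{main}). Section~\ref{weak} gives its weak-field limit, and Section~\ref{lowT} treats the excitations and the low-temperature observables. Two technical steps are carried out in the Appendices.

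\section{Ground state configuration in an arbitrary field}
\label{exact}

\subsection{Conditions for a frustrated bond and for a domain}

Let $k_i=|J_i|/h$, with density $p(k)$, and let $V$ be the simple random walk $V_i-V_{i-1}=x_i$. To the bond $i$, which joins sites $i$ and $i+1$, we attach the window
\begin{equation}
[a_i,b_i]=[V_i-k_i,\,V_i+k_i].
\end{equation}
Let $\Pi_i$ send a real number to the nearest point of this window.

At zero temperature, a bond transmits the incoming cavity field clipped to $[-k_i,k_i]$. In units of $h$, bond $i$ therefore exerts a field $V_i-L_i$ on $S_{i+1}$ and a field $R_i-V_i$ on $S_i$, where
\begin{equation}
L_i=\Pi_i(L_{i-1}),\qquad R_i=\Pi_i(R_{i+1}).
\end{equation}
These are the usual transfer-matrix recursions; see \cite{cgh} for constant $k_i$. Two disjoint windows erase the initial condition, so the infinite chain has a ground state that does not depend on the boundaries. Ties have probability zero.

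The pair $(S_i,S_{i+1})$ feels the fields $V_i-L_{i-1}$ and $R_{i+1}-V_i$. Hence
\begin{equation}
(S_i,S_{i+1})=(-,+)\iff L_{i-1}>b_i\ \hbox{ and }\ R_{i+1}>b_i .
\label{wall}
\end{equation}
Likewise, a wall $(+,-)$ occurs when both quantities are below $a_i$.

Next, let $L_0=y_-$ and $R_l=y_+$ be given. Flipping the sites $(i,j]$ in the state $S_1=\dots=S_l=+$ costs $2h(b_j-a_i)$, with $a_0$ replaced by $y_-$ and $b_l$ by $y_+$. The costs of separated intervals add up. This state is thus the ground state if and only if
\begin{equation}
y_-<y_+,\qquad b_j>y_-\ \hbox{ and }\ a_j<y_+\ \ (0<j<l),\qquad a_i<b_j\ \ (0<i<j<l).
\label{cond}
\end{equation}
If bonds $0$ and $l$ are walls, then $y_-=b_0$ and $y_+=a_l$. We define
\begin{align}
G(k)&={\rm Prob}\,[L_{-1}>V_0+k],\\
W(k,k';l,m)&={\rm Prob}\,[V_l-V_0=m\hbox{ and (\ref{cond}) holds with }y_-=V_0+k,\ y_+=V_l-k'].
\end{align}

If $L_{-1}>b_0$ and (\ref{cond}) holds, then $L_{l-1}=\max(b_0,a_1,\dots,a_{l-1})<a_l$. So the left condition for the next wall is automatic, and right conditions propagate leftwards in the same way. For a sequence of domains, only the two outermost conditions and the conditions (\ref{cond}) remain, and these involve independent variables. The probability that a given bond starts $n$ consecutive domains $(l_j,m_j)$, with wall strengths $k_0,\dots,k_n$, is therefore
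\begin{equation}
2\,G(k_0)\Big[\prod_{j=1}^{n}W(k_{j-1},k_j;l_j,m_j)\Big]G(k_n)\prod_{j=0}^np(k_j)\,dk_j .
\label{joint}
\end{equation}
The factor 2 counts the signs of the first domain. The walls thus form a Markov renewal process with kernel $W(k,k';l,m)G(k')p(k')/G(k)$, and their density is
\begin{equation}
n_f=2\int_0^\infty dk\,p(k)G(k)^2 .
\label{nf}
\end{equation}

\subsection{Solution in terms of a continued fraction}

At a given level $y$, call bond $i$ \emph{high} if $a_i>y$, \emph{low} if $b_i<y$, and \emph{open} otherwise. If $V_i-y=x$, it is open with probability $q(x)={\rm Prob}(k>|x|)$. The \emph{weight} of a set of walks is the sum of their probabilities multiplied by $z^{\rm length}$, with $0<z\le1$.

For $x\ge0$, let $r(x)$ be the weight of the walks that start at height $x$ above the level and stop on first reaching $x-1$, with all bonds open before the arrival. The first step gives $r(x)=\frac z2q(x)[1+r(x+1)r(x)]$, that is, the continued fraction
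\begin{equation}
r(x)=\frac{zq(x)}{2-zq(x)\,r(x+1)} .
\label{cf}
\end{equation}
The function $r$ is continuous and non-increasing, and $r_0\equiv r(0)<z$. For bounded couplings the fraction terminates.

Write $\lfloor x\rfloor$ and $\{x\}$ for the integer and fractional parts. Set
\begin{equation}
f(x)=\frac{z}{2-zq(x)r(x+1)}\prod_{j=1}^{\lfloor x\rfloor}r(x-j),\qquad
D(\theta)=1-r(\theta)\,r(1-\theta)\quad(0\le\theta\le1).
\label{fD}
\end{equation}
Here $f(x)$ is the weight of a first passage from distance $x$ to the other side of the level, with all intermediate bonds open. The factor $1/D$ sums over any number of round trips across the level.

An open bond keeps $L$ on the same side of $y$, a high bond forces $L>y$, and a low bond forces $L<y$. So $L_{-1}>y$ exactly when the nearest non-open bond on the left is high. This is a form of Siegmund's duality \cite{sieg}. Starting below the level, the walk must cross it, make some round trips, and meet a high bond before the next crossing. Therefore
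\begin{equation}
G(k)=f(k)\,\frac{1-r(1-\{k\})}{D(\{k\})}\bigg|_{z=1}.
\label{G}
\end{equation}

The main step is the computation of $W$. Define
\begin{equation}
\Phi(\theta)=\int_0^\theta\frac{r(1-t)\,[-dr(t)]}{D(t)},\qquad
\kappa=r_0\,e^{\Phi(1)},\qquad
F(k)=f(k)\,e^{-\Phi(\{k\})}\,\kappa^{-\lfloor k\rfloor}.
\end{equation}
Then, for non-integer $k$ and $k'$,
\begin{equation}
\boxed{\ \sum_{l\ge1}z^l\,W(k,k';l,m)=\frac{F(k)\,F(k')}{r_0\,(z-r_0)}\ \kappa^{m}\quad\hbox{for }m>k+k',\ }
\label{main}
\end{equation}
and the sum vanishes for $m\le k+k'$. In particular, at any field and for any $\rho$, the magnetization of a domain with given end strengths is exactly geometric. Its ratio $\kappa|_{z=1}$ does not depend on these strengths.

\subsection{Derivation of the domain weight}

Put $V_0=0$, $y_-=b_0=k$ and $y_+=m-k'$. A stretch of bonds $0,\dots,\tau$ is \emph{ordered} if its inner bonds satisfy $b_j>y_-$, and $a_i<b_j$ for $i<j$. Ordered stretches avoid a local pattern of positive probability. Their probability thus decays exponentially with $\tau$, and all the weights below are finite.

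For non-integer $y>y_-$, let $\Psi(y)$ be the weight of the ordered stretches that stop at the first passage of $V$ above $y$ after their last low bond. Bond $0$ is low, and the final bond is not tested. All inner bonds of such a stretch have $a_j<y$: before the last low bond this follows from the ordering, and after it from $V_j<y$. We follow $\Psi$ as $y$ increases from $y_-$ to $y_+$.

(i) \emph{Between two integers.} Let $v<y<v+1$. Then $\Psi(y)$ counts the ordered stretches that end with a step $v\to v+1$ and have $y_*<y$. Here $y_*$ is the smallest $b_j$ during the final sojourn of $V$ in $(-\infty,v]$. As $y\downarrow y_-$, only the stretches whose final sojourn starts at bond $0$ remain, so $\Psi(y_-+0)=f(k)$.

Now take a stretch with $y_*=v+\theta>y_-$ and $0<\theta<1$. None of its inner bonds is high at level $y_*$. Cut it at the first passage above $y_*$ after its last bond with $b_j<y_*$. The first piece is counted by $\Psi(y_*)$. The second piece starts at $v+1$ and consists of:
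\begin{itemize}
\item round trips through open bonds, of weight $1/D(\theta)$;
\item one more sojourn above the level, of weight $r(1-\theta)$;
\item the final sojourn, whose smallest $b_j$ lies in $v+d\theta$.
\end{itemize}
The last weight is $-dr(\theta)$, because $r(\theta)$ is the weight of a sojourn with all $b_j>v+\theta$. Conversely, any two such pieces join into an ordered stretch, since all $a_j<y_*$ and the second piece has $b_j\ge y_*$. Hence
\begin{equation}
d\Psi(v+\theta)=\Psi(v+\theta)\,d\Phi(\theta).
\end{equation}

(ii) \emph{Across an integer $v>y_-$.} Cut a stretch counted by $\Psi(v+0)$ at its first visit to $v$ after the last bond with $b_j<v$. The first piece is counted by $\Psi(v-0)$. The second is a first passage from $v$ to $v+1$ with all $b_j>v$. Any two such pieces can again be joined, so $\Psi(v+0)=r_0\Psi(v-0)$.

(iii) \emph{End of the domain.} Cut a stretch obeying (\ref{cond}) at the first passage above $y_+$ after its last low bond at that level. The first piece is counted by $\Psi(y_+)$. The second is an arbitrary walk from $\lceil y_+\rceil$ to $m$ whose bonds, except bond $l$, are open at level $y_+$. Reverse this walk and add one downward step, of weight $z/2$. The result is a first crossing from distance $k'$ followed by round trips. The second piece thus has weight $2f(k')/[zD(\{k'\})]$.

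Let $\theta=\{k\}$, $\theta'=\{k'\}$, and let $u=m-\lfloor k\rfloor-\lfloor k'\rfloor-1$ be the number of integers between $y_-$ and $y_+$. Since $\{y_+\}=1-\theta'$, the three steps give
\begin{equation}
\sum_lz^lW=f(k)\;r_0^{\,u}\;e^{u\Phi(1)+\Phi(1-\theta')-\Phi(\theta)}\;\frac{2f(k')}{zD(\theta')} .
\end{equation}
Differentiating $\ln D$ shows that $\ln[D(\theta')/D(0)]=\Phi(\theta')+\Phi(1-\theta')-\Phi(1)$. Also, (\ref{cf}) at $x=0$ gives $zD(0)=2(z-r_0)$. Substituting these two identities yields (\ref{main}).

\section{Statistical properties of the ground state in a weak field}
\label{weak}

We now assume (\ref{rho}) and use the variables $K=|J|/J_{CM}$, $\omega=m/m_{CM}$ and $\lambda=l/l_{CM}$. Let $\phi_s$ be the decaying solution of
\begin{equation}
\phi_s''(x)=2(x^\mu+s)\,\phi_s(x),\qquad\phi_s(0)=1,
\label{ode}
\end{equation}
and put
\begin{equation}
w_s=-\phi_s'(0),\qquad\Lambda_s=\frac{w_s}2+\frac s{w_s}.
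\end{equation}
At $s=0$ we drop the index. With $\nu=1/(\mu+2)$ and the modified Bessel function ${\cal K}_\nu$,
\begin{equation}
\phi(x)=\frac{2\,(t/2)^\nu}{\Gamma(\nu)}\,{\cal K}_\nu(t),\quad t=2\sqrt2\,\nu\,x^{1/(2\nu)},\qquad
w=(2\nu^2)^\nu\,\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)} .
\label{bessel}
\end{equation}
Multiplying (\ref{ode}) by $\phi'$, $\phi$ and $x\phi'$ and integrating gives
\begin{equation}
\int_0^\infty\mu x^{\mu-1}\phi^2=\frac{w^2}2,\qquad
\int_0^\infty x^\mu\phi^2=\frac{w}{2(\mu+2)},\qquad
\int_0^\infty\phi'^2=\frac{(\mu+1)w}{\mu+2}.
\label{ids}
\end{equation}

\subsection{Joint probability distribution of the domains}

Appendix~\ref{applimit} shows that $n_f\simeq w^2/(4l_{CM})$ as $h\to0$. It also shows that any finite number of consecutive domains converges in law to the following process.

(i) The wall strengths $K_j$ are independent, with density
\begin{equation}
P_\mu(K)=\frac{2\mu}{w^2}\,K^{\mu-1}\phi(K)^2 .
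\label{PK}
\end{equation}

(ii) The magnetizations are
\begin{equation}
\omega_j=K_{j-1}+K_j+\eta_j ,
\label{omega}
\end{equation}
where the $\eta_j$ are exponential with rate $w/2$, independent of each other and of the $K$'s.

(iii) Given all these variables, the lengths are independent, with
\begin{equation}
\overline{e^{-s\lambda_j}}=\frac{\phi_s(K_{j-1})}{\phi(K_{j-1})}\,\frac{\phi_s(K_j)}{\phi(K_j)}\,\frac{w}{w_s}\,e^{-(\Lambda_s-w/2)\eta_j}.
\label{lam}
\end{equation}

The exponential excess of the bimodal case thus survives. Neighboring domains, however, are now correlated through the strength of their common wall.

For $\mu=1$, which includes Gaussian couplings, $P_1(K)\propto{\rm Ai}(2^{1/3}K)^2$. As $\mu\to0$ one has $\phi\to e^{-\sqrt2x}$, so $K^\mu$ becomes uniform on $[0,1]$. This is the step shape observed in \cite{mg}.

\subsection{Probability distribution of the domain magnetizations}

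By (\ref{omega}), the density of $\omega$ is the convolution $Q_\mu=P_\mu*P_\mu*(\frac w2e^{-w\eta/2})$. Since $P_\mu(K)\simeq2\mu K^{\mu-1}/w^2$ at small $K$, and $P_\mu$ decays faster than any exponential,
\begin{equation}
Q_\mu(\omega)\mathop{\simeq}_{\omega\to0}\frac{2\,\Gamma(\mu+1)^2}{w^3\,\Gamma(2\mu+1)}\,\omega^{2\mu},\qquad
Q_\mu(\omega)\mathop{\simeq}_{\omega\to\infty}\frac w2\Big(\overline{e^{wK/2}}\Big)^2e^{-w\omega/2}.
\end{equation}
The exponents defined in \cite{mg} by $Q_\mu\sim\omega^\beta$ and $Q_\mu\sim e^{-\delta\omega}$ are therefore $\beta=2\mu$ and $\delta=w/2$.

As a check, (\ref{ids}) gives the magnetization per spin
\begin{equation}
M_s=n_f\,m_{CM}\Big(2\overline K+\frac2w\Big)\simeq\frac{\mu+1}{\mu+2}\,w\,\epsilon
=(\mu+1)\Big(\frac{4A\nu^2}{\mu}\Big)^{\nu}\frac{\Gamma(1-\nu)}{\Gamma(\nu)}\,h^{\mu\nu},
\label{Ms}
\end{equation}
which is the formula of Gardner and Derrida \cite{gd}.

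\subsection{Probability distribution of the domain lengths}

Averaging (\ref{lam}) over the $K$'s and $\eta$ gives
\begin{equation}
\overline{e^{-s\lambda}}=\frac{4\,I(s)^2}{w^2\,(w_s^2+2s)},\qquad
I(s)=\int_0^\infty dK\,\mu K^{\mu-1}\phi(K)\phi_s(K).
\label{LT}
\end{equation}
For $\mu=1$, the Wronskian of $\phi$ and $\phi_s$ gives $I(s)=(w_s-w)/(2s)$, so that
\begin{equation}
\overline{e^{-s\lambda}}=\frac{(w_s-w)^2}{w^2s^2\,(w_s^2+2s)},\qquad
w_s=-2^{1/3}\,\frac{{\rm Ai}'(2^{1/3}s)}{{\rm Ai}(2^{1/3}s)} .
\end{equation}

For general $\mu$ and $s\to\infty$, one has $\phi_s(x/\sqrt{2s})\to e^{-x}$. Then $w_s\simeq\sqrt{2s}$ and $I(s)\simeq\Gamma(\mu+1)(2s)^{-\mu/2}$. Karamata's Tauberian theorem gives
\begin{equation}
{\rm Prob}(\lambda<x)\mathop{\simeq}_{x\to0}\frac{\Gamma(\mu+1)}{2^\mu w^2}\,\frac{x^{\mu+1}}{\mu+1}.
\end{equation}
In this integrated sense, the law $\lambda^\alpha$ of \cite{mg} holds with $\alpha=\mu$.

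The decay rate $\gamma$ at large $\lambda$, defined as the threshold for finite exponential moments, is set by the first singularity of (\ref{LT}) on the negative axis. As $s$ decreases from $0$, $\phi_s$ stays positive and analytic until the Dirichlet ground level of (\ref{ode}) is reached. Before that, $w_s$ decreases to zero at the Neumann ground level, since $dw_s/ds=2\int\phi_s^2>0$. In this range $w_s^2+2s$ is monotonic and changes sign. The first singularity is therefore a simple pole, and $\gamma$ is the smallest positive root of
\begin{equation}
w_{-\gamma}^{\,2}=2\gamma .
\end{equation}

\subsection{Comparison with the numerical estimates}

Each splitting in the hierarchical procedure of \cite{mg} creates two walls of the ground state, so the number of splittings per site is $n_f/2$. For $\mu=1$ one has $w\approx0.9185$, and tabulated values of the Airy function give the following comparison.
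\begin{center}
\begin{tabular}{lccccc}
\hline
 & $\ \ \alpha\ \ $ & $\ \ \beta\ \ $ & $\ \ \gamma\ \ $ & $\ \ \delta\ \ $ & splittings per site at $h=0.02$\\
\hline
estimates of \cite{mg} & 0.8 & 1.5 & 0.25 & 0.5 & $8\times10^{-3}$\\
weak-field solution & 1 & 2 & 0.244 & 0.459 & $7.8\times10^{-3}$\\
\hline
\end{tabular}
\end{center}
The last three quantities agree. The two fitted powers lie below the true asymptotic exponents.

\section{Low-temperature properties}
\label{lowT}

In this section $\rho$ is square-integrable. Under (\ref{rho}) this requires $\mu>1/2$.

\subsection{Two-level excitations in an arbitrary field}

Let $\Delta_I$ be the cost of flipping the interval $I=(0,l]$ in the ground state, and let $m_I$ be its magnetization. The density of excitations at zero energy is
\begin{equation}
{\cal N}(l,m)\equiv\lim_{E\to0}\frac{{\rm Prob}[\Delta_I<E,\ m_I=m]}{E}
=\frac1h\int_{-\infty}^{\infty}d\xi\ \varpi(\xi)\,{\cal P}_l(\xi,\xi+m)\,\varpi(\xi+m).
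\label{N}
\end{equation}
Here $\varpi(\xi)=p(|\xi|)G(|\xi|)$, and ${\cal P}_l(\xi,\xi')$ is the probability that the walk goes from height $\xi$ to height $\xi'$ in $l$ steps with all intermediate bonds open.

To derive (\ref{N}), we use a bound from Appendix~\ref{appT}. The probability that $I$ and another interval overlapping or adjacent to it both cost less than $E$ is $O(E^{3/2})$. This removes two cases.
\begin{itemize}
\item If $I$ contains a wall, the two parts on either side of it are each cheaper than $I$.
\item If $L_{-1}\in(a_0,b_0)$, the spin $S_0$ follows $S_1$. The best way to reverse $I$ then flips a larger and cheaper interval. The same holds if $R_{l+1}\in(a_l,b_l)$.
\end{itemize}
We may thus take $S=+$ on $I$, with a factor 2 for the other sign, and with $L_0$ and $R_l$ at endpoints of their windows.

On the left, either $L_0=b_0$ and bond $0$ is a wall, or $L_0=a_0$ and it is not. Each case has probability $G(k_0)$, so $\xi=V_0-L_0$ has density $\varpi(\xi)$. Similarly $\xi'=V_l-R_l$ has density $\varpi(\xi')$, and bond $l$ is a wall when $\xi'>0$. The cost is
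\begin{equation}
\Delta_I=2h(R_l-L_0)=2h(m+\xi-\xi').
\end{equation}
Condition (\ref{cond}) says that all inner bonds are open at level $L_0$, unless some $a_j$ or $b_j$ falls in $[L_0,R_l]$. The probability of this exception vanishes uniformly as $E\to0$. Integrating over $0<\Delta_I<E$ and using the continuity of translations in $L^2$ gives (\ref{N}).

The signs of $\xi$ and $\xi'=\xi+m$ give the type of the excitation:
\begin{equation}
\xi<0<\xi':\ \hbox{annihilation},\qquad\xi>0>\xi':\ \hbox{creation},\qquad\xi\xi'>0:\ \hbox{displacement}.
\end{equation}
This proves that the list found in \cite{mg} is complete. The reflection $(\xi,m)\to(-\xi,-m)$ proves that creations and annihilations have the same density at each length.

The restriction on $\mu$ cannot be dropped. For $\mu\le1/2$ and small $h$, the displacements with $l=2$ and $m=0$ contribute a multiple of $\int_0d\xi\,\xi^{2\mu-2}=\infty$, because $G(0^+)=1/2$. By Fatou's lemma the density at $E=0$ is then infinite, a fact that the Chen-Ma estimate does not capture.

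\subsection{Densities of excitations in a weak field}

Let $g_s(x,x')$ be the Green function of $-\frac12\partial_x^2+|x|^\mu+s$ on the real line, and let $\psi(x)=\mu|x|^{\mu-1}\phi(|x|)$. By Appendix~\ref{applimit},
\begin{equation}
l_{CM}J_{CM}\sum_{l,m}e^{-sl/l_{CM}}\,{\cal N}(l,m)\ \mathop{\longrightarrow}_{h\to0}\ \hat{\cal N}(s)=\frac14\iint dx\,dx'\,\psi(x)\,g_s(x,x')\,\psi(x').
\label{Ns}
\end{equation}
The rescaled magnetization of the excitation is $x'-x$, and each type corresponds to its own quadrants. For $x<0<x'$ one has $g_s=\phi_s(-x)\phi_s(x')/w_s$. The three length distributions therefore have the Laplace transforms
\begin{equation}
\hat{\cal N}_{anni}(s)=\hat{\cal N}_{crea}(s)=\frac{I(s)^2}{4w_s},\qquad
\hat{\cal N}_{disp}(s)=\frac12\int_0^\infty\!\!\int_0^\infty dx\,dx'\,\psi(x)\,g_s(x,x')\,\psi(x').
\end{equation}

The total densities are explicit. Differentiating (\ref{ode}) gives
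\begin{equation}
(g_0\psi)(x)=-\phi'(|x|),\qquad (g_0[x\psi])(x)=-\frac{\mu}{\mu+2}\,x\,\phi'(|x|).
\label{inv}
\end{equation}
Hence $\hat{\cal N}(0)=-\frac\mu2\int_0^\infty x^{\mu-1}\phi\phi'$. We insert (\ref{bessel}), use $(t^\nu{\cal K}_\nu)'=-t^\nu{\cal K}_{1-\nu}$, and apply the formula \cite{gr}
\[
\int_0^\infty dt\,(t/2)^{c-1}{\cal K}_a(t)\,{\cal K}_b(t)=\frac1{4\Gamma(c)}\prod_{\pm,\pm}\Gamma\Big(\frac{c\pm a\pm b}2\Big)
\]
with $a=\nu$, $b=1-\nu$ and $c=3-4\nu$. The result is
\begin{equation}
\hat{\cal N}(0)=\frac\mu2\,(2\nu^2)^{3\nu-1}\,
\frac{\Gamma(1-\nu)\,\Gamma(1-2\nu)\,\Gamma(2-2\nu)\,\Gamma(2-3\nu)}{\Gamma(\nu)^2\,\Gamma(3-4\nu)},\qquad
\hat{\cal N}_{anni}(0)=\frac{w^3}{16}.
\label{Ntot}
\end{equation}
For $\mu=1$ the total is exactly $1/4$. Annihilations and creations each account for about $19\%$ of it, and displacements for about $61\%$.

\subsection{Specific heat, Edwards-Anderson parameter and susceptibility}

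Appendix~\ref{appT} proves that, at fixed $h$ and for $T\to0$,
\begin{equation}
\frac CT\to\frac{\pi^2}6\sum_{l,m}{\cal N}(l,m),\qquad
\frac{1-q_{EA}}T\to2\sum_{l,m}l\,{\cal N}(l,m),\qquad
\chi\to2\sum_{l,m}m^2{\cal N}(l,m),
\label{twolevel}
\end{equation}
where $q_{EA}=\overline{\langle\sigma_i\rangle^2}$. These are the relations for independent two-level systems \cite{ahv,ml}, which were tested numerically in \cite{mg}. Together with (\ref{N}), they give the three coefficients at any field.

In a weak field, (\ref{inv}) and (\ref{ids}) give the two moments
\begin{equation}
-\hat{\cal N}'(0)=\frac12\int_0^\infty\phi'^2=\frac{(\mu+1)w}{2(\mu+2)},\qquad
\frac14\iint(x-x')^2\,\psi\,g_0\,\psi=\frac{\mu(\mu+1)w}{2(\mu+2)^2}.
\end{equation}
Taking $T\to0$ first and then $h\to0$, we obtain
\begin{equation}
\frac CT\simeq\frac{\pi^2}{6}\,\frac{\hat{\cal N}(0)}{l_{CM}J_{CM}},\qquad
\frac{1-q_{EA}}T\simeq\frac{(\mu+1)\,w}{(\mu+2)\,J_{CM}},\qquad
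\chi\simeq\frac{\mu(\mu+1)\,w}{(\mu+2)^2J_{CM}} .
\end{equation}
The last expression equals the derivative of (\ref{Ms}) with respect to $h$, which is an independent check of (\ref{N}).

For $\mu=1$ one has $1/(l_{CM}J_{CM})=2A$ with $A=\rho(0)$. At $h=0$ the bonds are independent two-level systems of gap $2|J|$, whose density at zero energy is $A$. Therefore
\begin{equation}
\lim_{h\to0}\lim_{T\to0}\frac CT=\frac{\pi^2}{12}\,\rho(0),\qquad\hbox{whereas}\qquad
\lim_{T\to0}\frac CT\Big|_{h=0}=\frac{\pi^2}{6}\,\rho(0).
\end{equation}

\section{Conclusion}

We have obtained the joint law of the frustrated bonds, domain lengths and domain magnetizations of the spin-glass chain, for every field and every symmetric coupling density. The method is to raise a level through the windows attached to the bonds, and it does not need the common threshold on which the bimodal solution rests. In a weak field it gives the ground state distributions measured in \cite{mg}, with their exponents. For square-integrable densities it also gives the excitation densities and the low-temperature amplitudes.

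Three questions are not treated here: the crossover at $T\sim J_{CM}$, the specific heat for $\mu\le1/2$, and the number of generations in the hierarchical procedure of \cite{mg}.

\appendix

\section{Weak-field limit}
\label{applimit}

By (\ref{rho}) and (\ref{scales}), $\epsilon^{-2}[1-q(x/\epsilon)]$ tends to $x^\mu$ and is bounded by a constant times $x^\mu$. Take $z=e^{-s\epsilon^2}$ with $s\ge0$. Donsker's theorem and the Feynman-Kac formula give, locally uniformly,
\begin{equation}
f(x/\epsilon)\to{\mathbb E}_x\exp\Big[-\int_0^{\tau_0}(s+B_t^\mu)\,dt\Big]=\phi_s(x),
\end{equation}
where $\tau_0$ is the time at which the Brownian motion $B$ hits $0$.

Let $Y=qf$ for $x\ge0$, and $Y=1$ on $[-1,0)$. The first step of the walk gives $f(x)=\frac z2[Y(x+1)+Y(x-1)]$. The second difference of $Y$ is thus $\frac2z(1-zq)f$. Summing it, we get for $0\le\theta<1$
\begin{equation}
1-r(\theta)=\frac2z\sum_{j\ge0}\,[1-zq(\theta+j)]\,f(\theta+j).
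\end{equation}
After division by $\epsilon$, this is a Riemann sum for $2\int(s+x^\mu)\phi_s=w_s$. Fatou's lemma first gives $1-r_0\ge c\epsilon$ with $c>0$. Then $f(x)\le r_0^{\lfloor x\rfloor}$ decays exponentially in $\epsilon x$, and dominated convergence yields
\begin{equation}
1-r(\theta)\simeq\epsilon w_s,\qquad D(\theta)\simeq2\epsilon w_s,
\end{equation}
uniformly on $[0,1]$.

Next, (\ref{cf}) at $x=0$ gives the mass of the positive measure $-dr$ on $[0,1]$:
\begin{equation}
r_0-r(1)=\frac{(1-r_0)^2}{r_0}-\frac{2(1-z)}z=\epsilon^2(w_s^2-2s)+o(\epsilon^2).
\end{equation}
Hence $\Phi(1)=\epsilon(w_s^2-2s)/(2w_s)+o(\epsilon)$, and $\kappa=1-\epsilon\Lambda_s+o(\epsilon)$. Equations (\ref{G}) and (\ref{main}) become
\begin{equation}
G(K/\epsilon)\to\frac{\phi(K)}2,\qquad
\epsilon\sum_lz^lW\to\frac{\phi_s(K)\,\phi_s(K')}{w_s}\,e^{-\Lambda_s(\omega-K-K')}\quad(\omega>K+K').
\end{equation}
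The exponential bound on $G\le f$ allows us to pass to the limit in (\ref{nf}), and (\ref{ids}) gives $n_f\simeq\epsilon^2w^2/4$. Dividing (\ref{joint}) by $n_f$ gives (\ref{PK})--(\ref{lam}) on compact sets of strengths and magnetizations. The limit is continuous at $s=0$ and has total mass one there, so the convergence holds in law.

For the excitations, $2\epsilon^{-3}\varpi(x/\epsilon)$ tends to $\psi(x)$ in $L^2$ when $\mu>1/2$. This follows by dominated convergence for couplings near $0$, while the bound on $G$ makes the other couplings negligible.

By Donsker's theorem, a walk meets a non-open bond within $\epsilon^{-2}$ steps with a probability bounded below, whatever its starting point. It thus survives $l$ steps with probability $O(e^{-c\epsilon^2l})$. The symmetric kernel $\epsilon^2\sum_lz^l{\cal P}_l$ therefore has bounded row sums, and is uniformly bounded on $L^2$. The same is true with an extra factor $\epsilon^2l$ or $\epsilon^2m^2$.

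Between continuous functions of compact support, this kernel converges to $g_s$, again by Donsker and Feynman-Kac. The uniform bound extends the convergence to $\psi$ and to its restrictions to the half-lines. This proves (\ref{Ns}), its version for each type, and the convergence of the two moments.

\section{Control of the low-temperature expansion}
\label{appT}

We fix $h$ and work in a box whose boundary spins take their ground state values. All bounds are uniform in the box. Two intervals \emph{touch} if they overlap or are adjacent. A configuration is a family of flipped intervals, no two of which touch. Its Boltzmann weight is $\prod\zeta_I$, with $\zeta_I=e^{-\Delta_I/T}\le1$.

\subsection{Long intervals and pairs of intervals}

Divide the chain into blocks of sites $i,\dots,j+1$ with $j-i=n_0$. Call a block \emph{good} if $a_j-b_i\ge1$. These events are independent, and they have positive probability if $n_0$ is large enough.

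Suppose that two configurations are opposite on a whole good block. Set both equal to $+$ on the sites $(i,j]$. Their total field energy drops by $2h(V_j-V_i)$, and their total bond energy rises by at most $2h(k_i+k_j)$. The sum of their energies thus drops by at least $2h$. This has two consequences.
\begin{itemize}
\item Applied to the ground state and its flip on $I$, it gives $\Delta_I\ge2hn_I$, where $n_I$ counts the good blocks inside $I$.
\item Two independent thermal copies are opposite on $n$ given good blocks with probability at most $(2^{n_0}e^{-2h/T})^n$. This is at most $2^{-n}$ for small $T$.
\end{itemize}

Moreover, $\Delta_I=2h(m_I\pm k\pm k')$, where $k$ and $k'$ are the strengths of the end bonds. For small $T$ we thus have
\begin{equation}
\zeta_I^{1/2}\le2^{-n_I}\sum_{|m|\le l}\ \sum_{\pm,\pm}e^{-h|m\pm k\pm k'|/(2T)} .
\end{equation}
Since $p\in L^2$, the variables $k\pm k'$ have bounded densities, and each exponential has average $O(T)$.

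For two distinct intervals, one end bond of $I'$ is not an end bond of $I$. Averaging over this bond first gives an additional factor $O(T^{1/2})$, by the Cauchy-Schwarz inequality. The blocks that contain no end bond are independent of these averages. Therefore
\begin{equation}
\overline{\zeta_I^{1/2}}=O(Te^{-cl}),\qquad
\overline{(\zeta_I\zeta_{I'})^{1/2}\,2^{-n(I,I')}}=O(T^{3/2}e^{-cd})\quad(I\ne I').
\label{bounds}
\end{equation}
Here $n(I,I')$ counts the good blocks between the two intervals, and $d$ is the length of the smallest interval containing both. Setting $T=E$ and summing over the $I'$ that touch $I$ gives the bound $O(E^{3/2})$ used for (\ref{N}).

\subsection{Thermal fluctuations}

Let ${\bf 1}_I$ indicate that $I$ is one of the flipped intervals. Removing $I$ from a configuration shows that $\langle{\bf 1}_I\rangle\le\zeta_I$. More precisely, $\langle{\bf 1}_I\rangle$ equals $\zeta_I/(1+\zeta_I)$ times the probability that no other flipped interval touches $I$. Hence
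\begin{equation}
\Big|\langle{\bf 1}_I\rangle-\frac{\zeta_I}{1+\zeta_I}\Big|\le\zeta_I\sum_{I'\ne I,\ I'\,{\rm touches}\,I}\zeta_{I'} .
\label{one}
\end{equation}
We also have, for $I\ne I'$,
\begin{equation}
|{\rm Cov}({\bf 1}_I,{\bf 1}_{I'})|\le\zeta_I\,\zeta_{I'}\,2^{-n(I,I')} .
\label{two}
\end{equation}

If the intervals touch, (\ref{two}) is immediate because ${\bf 1}_I{\bf 1}_{I'}=0$. Otherwise, let $i\le i'$ be the first and last sites of the gap between them, and let $\tau_i$ indicate that spin $i$ is flipped. The Gibbs measure is a Markov chain, so
\[
{\rm Cov}({\bf 1}_I,{\bf 1}_{I'})=\langle{\bf 1}_I|\tau_i=0\rangle\,\langle{\bf 1}_{I'}|\tau_{i'}=0\rangle\,{\rm Cov}(\tau_i,\tau_{i'}).
\]
The first two factors are at most $\zeta_I$ and $\zeta_{I'}$. The third equals $\frac12\langle(\tau_i-\tilde\tau_i)(\tau_{i'}-\tilde\tau_{i'})\rangle$ for two independent copies. Pairs of copies that agree somewhere in the gap cancel when they are exchanged beyond the first such site, as in the disagreement method of \cite{vdb}. The remaining pairs are opposite on the whole gap, which proves (\ref{two}).

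The three observables are thermal variances of sums $\sum_Ic_I{\bf 1}_I$. The choice $c_I=\Delta_I/T$ gives $C$ and the choice $c_I=2m_I$ gives $T\chi$, both per site. The choice $c_I=2$ for the intervals containing a given site, and $c_I=0$ otherwise, gives $1-q_{EA}$. In each case $|c_I|\zeta_I$ and $c_I^2\zeta_I$ are $O(l^2\zeta_I^{1/2})$. Equations (\ref{bounds})--(\ref{two}) then give
\begin{equation}
\big(C,\ 1-q_{EA},\ T\chi\big)=\sum_{l\ge1}\overline{\Big(\frac{\Delta_I^2}{T^2},\ 4l,\ 4m_I^2\Big)\frac{\zeta_I}{(1+\zeta_I)^2}}+O(T^{3/2}),\qquad I=(0,l].
\end{equation}
For each $(l,m)$, the small-$T$ limit follows from (\ref{N}) and from
\[
\int_0^\infty\frac{x^2e^{-x}\,dx}{(1+e^{-x})^2}=\frac{\pi^2}6,\qquad
\int_0^\infty\frac{4e^{-x}\,dx}{(1+e^{-x})^2}=2 .
\]
The first bound in (\ref{bounds}) justifies the exchange of this limit with the sum over $l$. This proves (\ref{twolevel}).

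\begin{thebibliography}{99}

\bibitem{imryma} Y. Imry and S. K. Ma, Phys. Rev. Lett. {\bf 35}, 1399 (1975).

\bibitem{np} J. Neveu and J. Pitman, in {\it S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. {\bf 1372}, 239 (1989).

\bibitem{flm} D. S. Fisher, P. Le Doussal and C. Monthus, Phys. Rev. E {\bf 64}, 066107 (2001).

\bibitem{cgh} O. Collin, G. Giacomin and Y. Hu, arXiv:2401.03927.

\bibitem{m26} C. Monthus, arXiv:2611.04853.

\bibitem{chenma} H. H. Chen and S. K. Ma, J. Stat. Phys. {\bf 29}, 717 (1982).

\bibitem{gd} E. Gardner and B. Derrida, J. Stat. Phys. {\bf 39}, 367 (1985).

\bibitem{mg} C. Monthus and T. Garel, arXiv:cond-mat/0411191.

\bibitem{sieg} D. Siegmund, Ann. Probab. {\bf 4}, 914 (1976).

\bibitem{gr} I. S. Gradshteyn and I. M. Ryzhik, {\it Table of Integrals, Series, and Products}, formula 6.576.4.

\bibitem{ahv} P. W. Anderson, B. I. Halperin and C. M. Varma, Phil. Mag. {\bf 25}, 1 (1972).

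\bibitem{ml} C. Monthus and P. Le Doussal, arXiv:cond-mat/0407289.

\bibitem{vdb} J. van den Berg, Commun. Math. Phys. {\bf 152}, 161 (1993).

\end{thebibliography}

\end{document}
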